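\documentclass[aps,onecolumn,notitlepage,pra,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title{Time dilation decoheres interacting matter at any nonzero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a reply to Bonder et al., Pikovski et al.\ maintained that unequal proper times along two superposed paths destroy the coherence of a composite body. The decay has been computed for independent internal modes, and short-time results exist for weakly correlated states. Here we prove it for $N$ finite-dimensional constituents with arbitrary finite-range interactions, in any dimension and at any nonzero temperature, with no assumption on correlations. The visibility obeys a Gaussian bound with exponent proportional to $N\Delta\tau^2$, over a range of proper time differences $\Delta\tau$ that does not shrink with $N$. For homogeneous bodies the prediction becomes a necessary and sufficient condition: at any fixed $\Delta\tau$ the visibility is exponentially small in $N$, unless $\Delta\tau$ is an exact period of every local observable, in which case it tends to one.
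\end{abstract}

\maketitle

In their reply~\cite{reply} to Bonder et al.~\cite{bonder}, Pikovski et al.\ defend the prediction that time dilation decoheres composite systems. The prediction refers to an interference experiment in which two world lines have the same end points and proper times differing by $\Delta\tau$. If $H$ is the internal Hamiltonian and $\rho$ the internal state, the visibility is~\cite{zych,pikovski,qa}
\begin{equation}
V=|\Tr(\rho\, U)|,\qquad U=e^{-iH\Delta\tau/\hbar}.
\label{vis}
\end{equation}
This frame-independent expression is our starting point. It holds for any $H$ and $\rho$, but it does not say whether $V$ becomes small. The decay has been evaluated for independent modes or subsystems~\cite{pikovski,adler,clocks}. Otherwise it is inferred from the expansion of eq.~\eqref{vis} to second order in $\Delta\tau$, that is, from the energy variance or the heat capacity~\cite{qa,carlesso}. Ji and Wang recently proved that thermal variances of this kind are at least extensive at every nonzero temperature~\cite{ji}. A large variance, however, does not imply decoherence. If one energy level carries $99\%$ of the probability, then $V\geq0.98$ for all $\Delta\tau$, whatever the variance.

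The bounds known to us that go beyond second order need further assumptions. For product states, a cluster expansion controls $\ln V$ at short times~\cite{wild}. For states with decaying correlations and extensive variance, Cramer et al.\ show that $V$ is close to a Gaussian~\cite{cramer}. Their additive error is polynomially small in the number $N$ of constituents, and their window of $\Delta\tau$ shrinks with $N$. For classical spins, exponential bounds on characteristic functions follow by conditioning on all but a sparse set of sites~\cite{dobrushin}. In the same spirit, thermal averages of long Pauli strings are exponentially small if the interactions commute~\cite{cat}. Here we obtain exponential bounds on $V$ for non-commuting interactions, without decay of correlations and beyond short times. Ordered phases and critical points are therefore included.

Consider a body whose $N$ constituents have $q$ levels each and occupy a finite subset of $\mathbb Z^d$ or a $d$-dimensional torus. Distances are taken in the maximum norm. We call a Hamiltonian \emph{local} if it has the form $\sum_xh_x$, where $h_x$ is Hermitian, acts within distance $r\geq1$ of the site $x$, and satisfies $\|h_x\|\leq J$. We set $\hbar=J=1$ and write $t$ for the dimensionless proper time difference $J\Delta\tau/\hbar$. Let $H$ be local and let
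\begin{equation}
\rho=e^{-\beta G}/\Tr e^{-\beta G},\qquad 0\leq\beta<\infty,
\end{equation}
with $G$ local. Thermal equilibrium is the case $G=H$. Other choices describe, for example, a temperature gradient or a state prepared before a sudden change of the couplings.

We need a measure of how differently the body has aged along the two paths. Let $\tr=q^{-N}\Tr$ and $|A|^2=A^\dagger A$. The Weyl operators of a set of sites are the products of clock and shift matrices on these sites (Pauli strings if $q=2$). They form an orthonormal basis of unitaries, and the average of $W^\dagger AW$ over them is the normalized partial trace of $A$ over that set. With $\langle\cdot\rangle_\sigma$ the average over the $q^2$ Weyl operators $\sigma$ of the site $x$, define
\begin{equation}
f(t)=\frac1{2N}\sum_x\big\langle\tr|U\sigma U^\dagger-\sigma|^2\big\rangle_\sigma .
\end{equation}
Weyl operators commute up to a phase, so any operator with Weyl expansion $M=\sum_Wm_WW$ satisfies
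\begin{equation}
\frac12\sum_x\big\langle\tr|[M,\sigma]|^2\big\rangle_\sigma=\sum_W|m_W|^2\,|\mathrm{supp}\,W| .
\label{weight}
\end{equation}
Thus $f$ is the mean fraction of the constituents on which $U$ acts. It does not depend on the state.

\begin{theorem}
Fix $d,r,q,\beta$ and numbers $t_1,\eta>0$. There is a $\gamma>0$, depending only on these parameters, such that for every $N$, all local $H$ and $G$, and every $|t|\leq t_1$ with $f(t)\geq\eta t^2$,
\begin{equation}
V\leq e^{-\gamma Nt^2}.
\label{main}
\end{equation}
\end{theorem}

For small $t$ the condition only asks that $H$ is not close to a multiple of the identity.

\begin{corollary}\label{short}
If $\tr H^2-(\tr H)^2\geq wN$ with $w>0$, then eq.~\eqref{main} holds for all $|t|\leq t_0=\frac12(6r+1)^{-d}$, with $\gamma$ depending only on $d,r,q,\beta,w$.
\end{corollary}

For a body held at two heights a distance $\Delta x$ apart, in a gravitational field $g$, one has $\Delta\tau=g\Delta x\,t_{\rm lab}/c^2$. Hence
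\begin{equation}
V\leq e^{-(t_{\rm lab}/\tau_*)^2},\qquad \tau_*=\frac{\hbar c^2}{\sqrt{\gamma N}\,Jg\Delta x}.
\end{equation}
This is the scaling found for the oscillator model of ref.~\cite{pikovski}. It now holds as an inequality for interacting matter, up to times of order $\sqrt N\tau_*$. For homogeneous bodies, every value of $\Delta\tau$ can be settled.\footnote{A similar alternative was anticipated for pure states in ref.~\cite{fagotti}.}

\begin{corollary}\label{dich}
Let $H$ be given by a fixed translation-invariant interaction on tori of side $N^{1/d}\to\infty$. Let $\mathcal T$ be the set of times at which the dynamics of the infinite lattice is the identity. Unless this dynamics is trivial, $\mathcal T=\{0\}$ or $\mathcal T=t_*\mathbb Z$ for some $t_*>0$. If $t\in\mathcal T$, then $V\to1$. On every compact set of times disjoint from $\mathcal T$ there is a $\gamma'>0$ such that $V\leq e^{-\gamma'N}$ for all large $N$.
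\end{corollary}

An example is the spin-$\frac12$ XXZ magnet with nonzero transverse exchange. A single flipped spin in the fully polarized state has a non-constant dispersion $\epsilon(k)$. Its return amplitude $(2\pi)^{-d}\int e^{-it\epsilon(k)}d^dk$ has modulus less than one for $t\neq0$, so $\mathcal T=\{0\}$. Every nonzero proper time difference therefore suppresses the visibility exponentially in $N$, above, at and below any ordering temperature.

To prove the theorem, regard matrices as vectors with the inner product $(X,Y)=\Tr X^\dagger Y$ and norm $\|\cdot\|_2$. Then $V=|(\psi,\phi)|$ for the unit vectors $\psi=\rho^{1/2}$ and $\phi=U\rho^{1/2}$. We construct two extensive operators that annihilate $\psi$ and $\phi$, respectively, and whose sum has a large positive real part. These operators have spatial tails. The main difficulty is that cutting off the tails causes additive errors far larger than the bound~\eqref{main}. Lemmas~\ref{real} and~\ref{thermal} overcome this by showing that the errors made at distant sites multiply.

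We assume $t\neq0$. The letters $C$ and $\mu\leq1$ denote positive constants that depend only on the parameters of the theorem and may change from line to line. Given a site $x$, let $A^{[R]}$ be the normalized partial trace of $A$ over the sites farther than $R$ from $x$. This truncation is linear and does not increase the operator norm. We call $A$ \emph{localized at $x$} if
\begin{equation}
\|A\|\leq C,\qquad\|A-A^{[R]}\|\leq Ce^{-\mu R}\quad\text{for all }R\geq0 .
\label{loc}
\end{equation}
Products and truncations of localized operators are localized. So is $[H',A]$ for any local $H'$, as one sees by writing $A$ as a telescoping sum of truncations.

We use the Lieb--Robinson bound in the following form~\cite{lr,nsy}. Let $A$ act within distance $\ell$ of $x$. Then $e^{-iuH'}Ae^{iuH'}$ differs from the evolution of $A$ under the terms of $H'$ lying within distance $\ell+R$ of $x$ by at most $C(2\ell+1)^d\|A\|e^{v|u|-R}$, where $C$ and $v$ depend only on $d$ and $r$. Truncating first at half the radius, we find that the evolution of a localized operator satisfies eq.~\eqref{loc} with prefactor $Ce^{v|u|}$ and a rate $\mu$ independent of $u$.

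Let $\chi$ be the centered Gaussian probability density with standard deviation $\xi$, a constant to be fixed in Lemma~\ref{positive}. Define the usual smeared operators~\cite{br}
\begin{equation}
\hat A(z)=\int du\,\chi(u+i\beta z)\,e^{-iuG}Ae^{iuG},\qquad\hat A=\hat A(0),\qquad\check A=\hat A(-\tfrac12).
\end{equation}
Then $\hat A(z)=\rho^z\hat A\rho^{-z}$, because both sides are entire and agree for imaginary $z$. Moreover, $|\chi(u+i\beta z)|=\chi(u-\beta\im z)\,e^{(\beta\re z)^2/2\xi^2}$. So if $A$ is localized, then $\hat A$ and $\check A$ are localized, and $\|\hat A(z)\|\leq C$ on the strip $|\re z|\leq\frac12$. Write $\sL(a)X=aX$, $\sR(b)X=Xb$ and $\delta(a,b)=\sL(a)-\sR(b)$. The maps
\begin{equation}
\sD_A=\delta(\hat A,\check A),\qquad\sD'_A=\delta(U\hat AU^\dagger,\check A)
\label{annih}
\end{equation}
satisfy $\sD_A\psi=0$ and $\sD'_A\phi=0$. The first lemma shows that the two sets of constraints are incompatible by an extensive amount.\footnote{Operators of this type are used to build parent Hamiltonians of purified thermal states~\cite{cottrell,ckg}. Averages over local unitaries and filtered local operators also underlie the variance bounds of refs.~\cite{anshu,ji}.} Here $\re\sB=(\sB+\sB^\dagger)/2$.

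\begin{lemma}\label{positive}
For a suitable $\xi$ there are maps $\sB_0$ and $\sB_0'$ with $\re(\sB_0+\sB_0')\geq\eta|t|N$ and the following form. For each site $x$, the map $\sB_0$ contains at most $C$ terms $\sL(a)\sR(b)\sD_A$, and $\sB_0'$ contains at most $C$ terms $\sL(a)\sR(b)\sD'_A$, with $a,b,A$ localized at $x$.
\end{lemma}

\begin{proof}
Put
\begin{equation}
\partial A=\frac{UAU^\dagger-A}{|t|}=-\frac i{|t|}\int_0^tdu\,e^{-iuH}[H,A]e^{iuH}.
\end{equation}
Then $\|\partial A\|\leq\|[H,A]\|$, and $\partial A$ is localized if $A$ is, uniformly in $t$. For a Weyl operator $\sigma$ at $x$, let $Q=\partial\sigma$. Choose a constant $\ell$ such that $\|Q^\dagger Q-(Q^\dagger Q)^{[\ell]}\|\leq\eta/2$. Averaging over the Weyl operators $W$ of the ball of radius $\ell$ around $x$ gives
\begin{equation}
\big\|\langle W^\dagger Q^\dagger QW\rangle_W-\tr Q^\dagger Q\big\|\leq\eta/2 .
\end{equation}
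Since $e^{-iuG}Ae^{iuG}-A$ is a time integral of the evolved commutator $-i[G,A]$, we also have
\begin{equation}
\|\hat W-W\|\leq\xi\|[G,W]\|\leq C\xi,\qquad
\|\partial\hat\sigma-Q\|\leq\|[H,\hat\sigma-\sigma]\|\leq C\int du\,\chi(u)|u|e^{v|u|}.
\end{equation}
These constants do not involve $\xi$, so both bounds vanish as $\xi\to0$. Write $M=W^\dagger Q^\dagger$ and fix $\xi$ such that $\|M(\partial\hat\sigma)\hat W-MQW\|\leq\eta/2$. By hypothesis $\sum_x\langle\tr Q^\dagger Q\rangle_\sigma=2Nf(t)/t^2\geq2\eta N$. Therefore
\begin{equation}
\re\sum_x\big\langle M(\partial\hat\sigma)\hat W\big\rangle_{\sigma,W}\geq\eta N .
\end{equation}
Now $\sL(\hat W)=\sD_W+\sR(\check W)$ and $|t|\,\sL(\partial\hat\sigma)=\sD'_\sigma-\sD_\sigma$. As left and right multiplications commute,
\begin{equation}
|t|\,\sL\big(M(\partial\hat\sigma)\hat W\big)=\Big[|t|\,\sL(M\partial\hat\sigma)\sD_W-\sL(M)\sR(\check W)\sD_\sigma\Big]+\Big[\sL(M)\sR(\check W)\sD'_\sigma\Big].
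\end{equation}
The two brackets, averaged over $\sigma$ and $W$ and summed over $x$, are $\sB_0$ and $\sB_0'$.
\end{proof}

For an integer $R\geq1$ put $K=(2R+1)^d+2R+1$ and $L=R+2rK+r$. A set $S$ of sites is \emph{separated} if its points are more than $2L$ apart. We will use the Leibniz rule $\delta(a,c)(XY)=[\delta(a,b)X]Y+X[\delta(b,c)Y]$. If the operators attached to different sites have disjoint supports, iterating it gives
\begin{equation}
\prod_{x\in S}\delta(a_x,c_x)\,(XY)=\sum_{S'\subseteq S}\Big[\prod_{x\in S'}\delta(a_x,b_x)X\Big]\Big[\prod_{x\in S\setminus S'}\delta(b_x,c_x)Y\Big].
\label{leibniz}
\end{equation}
The next lemma is a many-site version of the Lieb--Robinson bound, close in spirit to those of ref.~\cite{volume}.

\begin{lemma}\label{real}
Let $U'=e^{-iuH'}$ with $H'$ local and $|u|\leq t_1+\beta$. Let $S$ be separated, and let $A_x$ be localized at $x$ for each $x\in S$. Then, in operator norm,
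\begin{equation}
\Big\|\prod_{x\in S}\delta\big((U'A_xU'^\dagger)^{[R]},A_x^{[R]}\big)\,U'\Big\|\leq(Ce^{-\mu R})^{|S|}.
\label{realbound}
\end{equation}
\end{lemma}

\begin{proof}
Write $H'=\sum_yh_y$, and let $H_x$ be the sum of the terms with $|y-x|\leq R+2rK$. Put $b_x=A_x^{[R]}$ and $a_x(z)=e^{-zH_x}b_xe^{zH_x}$. These operators act within distance $L$ of $x$, so the maps $\delta(a_x(z),b_x)$ commute. Consider the entire function
\begin{equation}
F(z)=\Big[\prod_{x\in S}\delta(a_x(z),b_x)\,e^{-zH'}\Big]e^{zH'}
=\sum_{S'\subseteq S}(-1)^{|S'|}\Big(\prod_{x\in S\setminus S'}a_x(z)\Big)e^{-zH'}\Big(\prod_{x\in S'}b_x\Big)e^{zH'}.
\end{equation}
Let $p=(2r+1)^d$. A set of $m$ sites meets at most $pm$ terms of $H'$, and each term has at most $p$ sites. For $A$ acting on $m$ sites this gives $\|\ad_{H'}^nA\|\leq\|A\|\prod_{k=0}^{n-1}2p(m+kp)$. Hence
\begin{equation}
\|e^{-zH'}Ae^{zH'}\|\leq(1-2p^2|z|)^{-m/p}\|A\|\leq2^m\|A\|\qquad\text{for }|z|\leq z_0=1/(4p^2),
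\end{equation}
and the same holds for $H_x$. On this disc, therefore, $\|F(z)\|\leq\prod_{x\in S}2^{1+(2R+1)^d}\|b_x\|$.

We claim that $F$ vanishes to order at least $K|S|$ at $z=0$. Replace $zh_y$ by $z_yh_y$, with independent variables $z_y$, and consider a monomial of degree less than $K|S|$. The $K|S|$ shells
\begin{equation}
\{y:\ R+2r(k-1)<|y-x|\leq R+2rk\},\qquad x\in S,\quad k=1,\dots,K,
\end{equation}
are disjoint. So some shell, around some $x$, contains no variable of the monomial. Set the variables of that shell to zero, which does not change the coefficient of the monomial. The terms outside the shell now have support disjoint from $b_x$ and from the terms inside. Thus $H'$ and $H_x$ evolve $b_x$ identically, and $\delta(a_x,b_x)$ annihilates the exponential. As the maps commute, $F$ then vanishes identically. The coefficient is therefore zero, which proves the claim. The Schwarz lemma and the choice of $K$ now give
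\begin{equation}
\|F(z)\|\leq\prod_{x\in S}4^{-R}\|b_x\|\qquad\text{for }|z|\leq z_0/2 .
\label{schwarz}
\end{equation}

Let $|u|\leq z_0/2$. Equation~\eqref{schwarz} for a single site says that $\|a_x(iu)-U'b_xU'^\dagger\|\leq C4^{-R}$. Together with eq.~\eqref{loc} for $A_x$ and $U'A_xU'^\dagger$, this shows that $e_x=(U'A_xU'^\dagger)^{[R]}-a_x(iu)$ has norm at most $Ce^{-\mu R}$. Each factor in eq.~\eqref{realbound} equals $\sL(e_x)+\delta(a_x(iu),b_x)$. Expanding the product and applying eq.~\eqref{schwarz} to the subsets of $S$ proves eq.~\eqref{realbound} for such $u$.

For larger $u$, write $U'$ as a product of $n\leq C$ equal steps of length at most $z_0/2$. Apply eq.~\eqref{leibniz} repeatedly, taking as intermediate operators the truncations of $A_x$ evolved to the intermediate times. This gives $n^{|S|}$ terms, each bounded by $(Ce^{-\mu R})^{|S|}$.
\end{proof}

Let $\sD_{A,R}$ and $\sD'_{A,R}$ be the maps~\eqref{annih} with both arguments of $\delta$ truncated at radius $R$. We pass from real time to the thermal state by complex interpolation, which needs no expansion in $\beta$.\footnote{This is the Stein--Hirschman method, see ref.~\cite{sbt}. It is combined with the ordinary Lieb--Robinson bound in ref.~\cite{kim}. Here it is applied to a product over many sites at once.}

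\begin{lemma}\label{thermal}
Let $S$ be separated, and let $A_x$ be localized at $x$ for each $x\in S$. Then, with $\varepsilon=Ce^{-\mu R}$,
\begin{equation}
\Big\|\prod_{x\in S}\sD_{A_x,R}\,\psi\Big\|_2\leq\varepsilon^{|S|},\qquad
\Big\|\prod_{x\in S}\sD'_{A_x,R}\,\phi\Big\|_2\leq\varepsilon^{|S|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be invertible with $\|Y\|_2=1$ and polar decomposition $Y=O|Y|$. Define the entire function
\begin{equation}
\Phi(z)=\Tr\Big\{\Big[\prod_{x\in S}\delta\big(\hat A_x(z-\tfrac12)^{[R]},\check A_x^{[R]}\big)\rho^z\Big]|Y|^{2(1-z)}O^\dagger\Big\}.
\end{equation}
Then $\Phi(\frac12)=(Y,\prod_x\sD_{A_x,R}\psi)$. On the strip $0\leq\re z\leq1$, the square bracket is a sum of $2^{|S|}$ terms $a\rho^zb$ with $\|a\|\|b\|\leq C^{|S|}$. The matrices $\rho^z$ and $|Y|^{2(1-z)}$ have unit Schatten norms of orders $1/\re z$ and $1/(1-\re z)$, respectively. H\"older's inequality gives $|\Phi(z)|\leq C^{|S|}$ on the whole strip.

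On the boundary segment $z=iy$ with $|y|\leq1$, the matrix $\rho^z$ equals $e^{-i\beta yG}$ up to a phase, and $\hat A_x(z-\frac12)=\rho^z\check A_x\rho^{-z}$. Lemma~\ref{real} gives $|\Phi(z)|\leq(Ce^{-\mu R})^{|S|}$ there. Let $\theta>0$ be the harmonic measure of this segment seen from $z=\frac12$, an absolute constant. Since $\ln|\Phi|$ is subharmonic and bounded above, the two-constants theorem yields
\begin{equation}
|\Phi(\tfrac12)|\leq(Ce^{-\mu R})^{\theta|S|}\,C^{(1-\theta)|S|}.
\end{equation}
Invertible matrices are dense, so the first bound follows after renaming the constants. For the second, apply eq.~\eqref{leibniz} to $\phi=U\psi$ with $b_x=\hat A_x^{[R]}$. Then use $\|XY\|_2\leq\|X\|\|Y\|_2$, Lemma~\ref{real} for the factor containing $U$, and the first bound for the factor containing $\psi$.
\end{proof}

\begin{proof}[Proof of the theorem]
In $\sB_0$ and $\sB_0'$, truncate each left and right multiplier at radius $R$ around its site. This gives $\sB=\sum_x\sB_x$ and $\sB'=\sum_x\sB'_x$, where $\sB_x$ and $\sB_x'$ act within distance $R$ of $x$ and have norm at most $C$. By Lemma~\ref{positive},
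\begin{equation}
\re(\sB+\sB')\geq N(\eta|t|-Ce^{-\mu R}).
\label{gap}
\end{equation}
For $s\geq0$ put $\mathsf Y(s)=e^{-s\sB^\dagger}e^{-s\sB'}$. Then $(\psi,\phi)=(e^{s\sB}\psi,\mathsf Y(s)e^{s\sB'}\phi)$, so
\begin{equation}
V\leq\|e^{s\sB}\psi\|_2\,\|e^{s\sB'}\phi\|_2\,\|\mathsf Y(s)\|.
\label{three}
\end{equation}
Let $\nu=(4L+1)^d$. We bound the three factors, assuming that $s\nu$ is below a sufficiently small constant.

Expand $e^{s\sB}\psi$ in the terms $\frac{s^n}{n!}\sB_{x_n}\cdots\sB_{x_1}\psi$. Join two indices $j,k$ if $|x_j-x_k|\leq2L$, and call the connected components clusters. Factors in different clusters act on disjoint sets of sites. In each cluster, the factor that acts first is a sum of at most $C$ terms ending in some $\sD_{A,R}$, and this map can be moved to the right past all other clusters. The sites of these first factors form a separated set. By Lemma~\ref{thermal}, a product with $k$ clusters thus satisfies $\|\sB_{x_n}\cdots\sB_{x_1}\psi\|_2\leq C^n\varepsilon^k$. By Cayley's count of spanning trees, a cluster of $m$ indices can be placed in at most $Nm^{m-2}\nu^{m-1}$ ways. Summing over the partitions of the indices with the exponential formula, and using $m^m\leq e^mm!$, we obtain
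\begin{equation}
\|e^{s\sB}\psi\|_2\leq\exp\Big(\varepsilon N\sum_{m\geq1}\frac{(Cs)^mm^{m-2}\nu^{m-1}}{m!}\Big)\leq e^{C\varepsilon Ns}.
\label{cluster}
\end{equation}
The same argument bounds $\|e^{s\sB'}\phi\|_2$.

For the last factor we use $d\mathsf Y/ds=-(\sB^\dagger+e^{-s\sB^\dagger}\sB'e^{s\sB^\dagger})\mathsf Y$. The multipliers in $\sB_x$ and $\sB'_y$ are localized with constants independent of $R$. Hence $\|[\sB_x^\dagger,\sB'_y]\|\leq Ce^{-\mu|x-y|}$ and $\|[\sB^\dagger,\sB']\|\leq CN$. In a nested commutator, the $k$th site taken from $\sB^\dagger$ has at most $k\nu$ possible positions, so $\|\ad^n_{\sB^\dagger}\sB'\|\leq CN(C\nu)^nn!$. Using the first estimate for $n=1$ and the second for $n\geq2$ gives
\begin{equation}
\|e^{-s\sB^\dagger}\sB'e^{s\sB^\dagger}-\sB'\|\leq CN(s+\nu^2s^2).
\end{equation}
With eq.~\eqref{gap}, every $X\neq0$ therefore satisfies
\begin{equation}
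\frac d{ds}\ln\|\mathsf Y(s)X\|_2\leq-N\big(\eta|t|-Ce^{-\mu R}-Cs-C\nu^2s^2\big).
\end{equation}
Integrating, and inserting the result and eq.~\eqref{cluster} into eq.~\eqref{three}, we find
\begin{equation}
V\leq\exp\big[-Ns\big(\eta|t|-Ce^{-\mu R}-Cs-C\nu^2s^2\big)\big].
\end{equation}
Choose $R=\lceil C_1\ln(2+1/|t|)\rceil$, with a constant $C_1$ so large that $Ce^{-\mu R}\leq\eta|t|/4$. Then $\nu\leq CR^{d^2}$ grows only as a power of the logarithm, so $\nu^2|t|\leq C$ for $0<|t|\leq t_1$. Finally take $s=\kappa|t|$, with a constant $\kappa$ so small that the condition on $s\nu$ holds and $Cs+C\nu^2s^2\leq\eta|t|/4$. This proves eq.~\eqref{main} with $\gamma=\kappa\eta/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{short}]
Use the unitarily invariant norm $\|A\|_{\tr}=(\tr|A|^2)^{1/2}$. The operator $[H,\sigma]$ commutes with all but $(6r+1)^d$ terms of $H$, so $\|[H,[H,\sigma]]\|_{\tr}\leq\|[H,\sigma]\|_{\tr}/t_0$. Taylor's formula then gives $\|U\sigma U^\dagger-\sigma\|_{\tr}\geq\frac12|t|\,\|[H,\sigma]\|_{\tr}$ for $|t|\leq t_0$. For $M=H$, the right-hand side of eq.~\eqref{weight} is at least $\tr H^2-(\tr H)^2$. Hence $f(t)\geq wt^2/4$, and the theorem applies.
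\end{proof}

\begin{proof}[Proof of Corollary~\ref{dich}]
The dynamics $\alpha_t$ of the infinite lattice is a strongly continuous group of automorphisms~\cite{br}. So $\mathcal T$ is a closed subgroup of $\mathbb R$, which gives its form. For bounded $t$, the Lieb--Robinson bound shows that $U\sigma U^\dagger$ and $\alpha_t(\sigma)$ are both within $\zeta=Ce^{-\mu N^{1/d}}$ of the evolution of $\sigma$ in a ball of radius $N^{1/d}/4$. Thus $f(t)$ converges, uniformly on compact sets, to the continuous function $\frac12\langle\tr|\alpha_t(\sigma)-\sigma|^2\rangle_\sigma$. This function vanishes exactly on $\mathcal T$, since the trace is faithful and the translates of the $\sigma$ generate all observables. On a compact set disjoint from $\mathcal T$, both $|t|$ and $f(t)/t^2$ are therefore bounded away from zero for large $N$, and the theorem applies.

If $t\in\mathcal T$, then $\|[U,\sigma]\|\leq2\zeta$ at every site. Hence $\|U-W^\dagger UW\|\leq2N\zeta$ for every Weyl operator $W$ of the torus. Averaging over $W$ gives $\|U-\tr U\|\leq2N\zeta$, and so $V\geq1-4N\zeta\to1$.
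\end{proof}

Thus the decoherence predicted in refs.~\cite{pikovski,reply} does not depend on the constituents being independent or weakly correlated. Four comments delimit the result. First, the dependence on $N$ and $t$ is optimal. Free spins with $H=G=\sum_x\sigma^z_x$ have $f=\sin^2t$ and $V=(1-\sin^2t/\cosh^2\beta)^{N/2}$. They also show that $\gamma$ must vanish at zero temperature, and that the periodic case of Corollary~\ref{dich} occurs. Second, $\gamma$ depends on $t_1$. The theorem concerns large bodies at bounded $\Delta\tau$ and is consistent with the late recurrences of a finite system discussed in refs.~\cite{adler,qa}. Third, we have not optimized $\gamma$, and the value given by the proof is far too small for experimental estimates. For the variance alone, which eq.~\eqref{main} bounds below by $2\gamma N$ as $t\to0$, ref.~\cite{ji} has a better dependence on temperature. Finally, the proof uses bounded interactions of finite range. Additional modes that are uncoupled from and uncorrelated with the lattice only multiply $V$ by a factor of at most one, but interacting unbounded oscillators and long-range forces are not covered.

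\begin{thebibliography}{99}
\bibitem{reply} I. Pikovski, M. Zych, F. Costa and \v{C}. Brukner, \emph{Brief reply to ``Can gravity account for the emergence of classicality?''}, arXiv preprint (September 2015).
\bibitem{bonder} Y. Bonder, E. Okon and D. Sudarsky, \emph{Can gravity account for the emergence of classicality?}, Phys. Rev. D \textbf{92}, 124050 (2015).
\bibitem{zych} M. Zych, F. Costa, I. Pikovski and \v{C}. Brukner, \emph{Quantum interferometric visibility as a witness of general relativistic proper time}, Nat. Commun. \textbf{2}, 505 (2011).
\bibitem{pikovski} I. Pikovski, M. Zych, F. Costa and \v{C}. Brukner, \emph{Universal decoherence due to gravitational time dilation}, Nat. Phys. \textbf{11}, 668 (2015).
\bibitem{qa} I. Pikovski, M. Zych, F. Costa and \v{C}. Brukner, \emph{Time dilation in quantum systems and decoherence: questions and answers}, arXiv:1508.03296.
\bibitem{adler} S. L. Adler and A. Bassi, \emph{Gravitational decoherence for mesoscopic systems}, arXiv:1506.04414.
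\bibitem{clocks} M. Zych, I. Pikovski, F. Costa and \v{C}. Brukner, \emph{General relativistic effects in quantum interference of ``clocks''}, arXiv:1607.04022.
\bibitem{carlesso} M. Carlesso and A. Bassi, \emph{Decoherence due to gravitational time dilation: analysis of competing decoherence effects}, arXiv:1602.01979.
\bibitem{ji} Z. Ji and W. Wang, \emph{Volume-independent strong convexity of quantum log-partition functions}, arXiv:2612.44463.
\bibitem{wild} D. S. Wild and \'A. M. Alhambra, \emph{Classical simulation of short-time quantum dynamics}, arXiv:2210.11490.
\bibitem{cramer} M. Cramer, F. G. S. L. Brand\~ao, M. Gu\c{t}\u{a}, \'A. M. Alhambra and M. Scandi, \emph{A Berry--Esseen bound for quantum lattice systems}, arXiv:2605.03829.
\bibitem{dobrushin} R. L. Dobrushin and B. Tirozzi, \emph{The central limit theorem and the problem of equivalence of ensembles}, Commun. Math. Phys. \textbf{54}, 173 (1977).
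\bibitem{cat} \emph{Quantum many-body cat maps and the Second Law of Thermodynamics}, arXiv:2612.18063.
\bibitem{fagotti} M. Fagotti, \emph{On the size of the space spanned by a nonequilibrium state in a quantum spin lattice system}, arXiv:1901.10797.
\bibitem{lr} E. H. Lieb and D. W. Robinson, \emph{The finite group velocity of quantum spin systems}, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{nsy} B. Nachtergaele, R. Sims and A. Young, \emph{Quasi-locality bounds for quantum lattice systems. I}, J. Math. Phys. \textbf{60}, 061101 (2019).
\bibitem{br} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics}, vols. 1 and 2, 2nd ed. (Springer, 1987 and 1997).
\bibitem{cottrell} W. Cottrell, B. Freivogel, D. M. Hofman and S. F. Lokhande, \emph{How to build the thermofield double state}, JHEP \textbf{02}, 058 (2019).
\bibitem{ckg} C.-F. Chen, M. J. Kastoryano and A. Gily\'en, \emph{An efficient and exact noncommutative quantum Gibbs sampler}, arXiv:2311.09207.
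\bibitem{anshu} A. Anshu, S. Arunachalam, T. Kuwahara and M. Soleimanifar, \emph{Sample-efficient learning of interacting quantum systems}, Nat. Phys. \textbf{17}, 931 (2021).
\bibitem{volume} B. T. McDonough, C. Yin, A. Lucas and C. Zhang, \emph{Lieb--Robinson bounds with exponential-in-volume tails}, PRX Quantum \textbf{6} (2025).
\bibitem{sbt} D. Sutter, M. Berta and M. Tomamichel, \emph{Multivariate trace inequalities}, Commun. Math. Phys. \textbf{352}, 37 (2017).
\bibitem{kim} L. Kim, \emph{Rapid mixing of quantum spin chains at any finite temperature}, arXiv:2610.01190.
\end{thebibliography}

\end{document}
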